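\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{conjecture}{Conjecture}[section]
\newtheorem{question}{Question}[section]
\newtheorem{claim}{Claim}
\newenvironment{proofclaim}{\noindent\emph{Proof.} }{\hfill$\Diamond$\vspace{1em}}
\newcommand{\D}{\mathcal{D}}

\title{Gallai's path decomposition conjecture for bounded degree:\\ a reduction to finitely many graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bonamy and Perrett proposed a strong form of Gallai's path decomposition conjecture: apart from the odd semi-cliques, every connected graph on $n$ vertices decomposes into at most $\lfloor n/2\rfloor$ paths. We give a computable function $N$ such that, for every $\Delta$, this holds for all graphs of maximum degree at most $\Delta$ as soon as it holds for those with at most $N(\Delta)$ vertices. We also prove Gallai's conjecture for all graphs of maximum degree $n-1$.
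\end{abstract}

\section{Introduction}

A \emph{path decomposition} of a graph is a family of paths whose edge sets partition its edges. The central problem on the subject is due to Gallai.

\begin{conjecture}\label{conj:Gallai}\emph{\cite{Lovasz}}
A connected graph on $n$ vertices has a path decomposition with at most $\lceil n/2\rceil$ paths.
\end{conjecture}

Lov\'asz~\cite{Lovasz} proved this for graphs with at most one vertex of even degree, and Pyber~\cite{Pyber} and Fan~\cite{Fan} allowed the vertices of even degree to induce certain sparse graphs. Gir\~ao, Granet, K\"uhn and Osthus~\cite{GGKO} proved it asymptotically for graphs of linear minimum degree.

Inductive proofs usually establish a stronger statement. An \emph{odd semi-clique} is a graph on $2k+1\geq 3$ vertices with at most $k-1$ non-adjacent pairs. It has more than $2k^2$ edges, so $k$ paths cannot cover it. Bonamy and Perrett asked whether rounding up is ever needed for another reason.

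\begin{question}\label{q:BP}\emph{\cite{BP}}
Can every connected graph on $n$ vertices, other than an odd semi-clique, be decomposed into at most $\lfloor n/2\rfloor$ paths?
\end{question}

The answer is positive for graphs of treewidth at most $3$ by Botler, Sambinelli, Coelho and Lee~\cite{BSCL}, for planar graphs by Blanch\'e, Bonamy and Bonichon~\cite{BBB}, and for $K_5$-minor-free graphs by Zhang, Liu and Hong~\cite{ZLH}.

Bonamy and Perrett~\cite{BP} proved Conjecture~\ref{conj:Gallai} for maximum degree at most $5$, and suggested attacking it one maximum degree at a time. Chu, Fan and Liu~\cite{CFL} treated maximum degree $6$ when the vertices of degree $6$ are pairwise non-adjacent. These proofs use reductions designed for particular small degrees. We give two reductions that work in every degree, and show that one of them applies to every large graph. Thus, for the strong form of the conjecture, each step of this programme is a finite problem.

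\begin{theorem}\label{th:main}
There is a computable function $N$ with the following property. Let $\Delta\geq 3$, and suppose that Question~\ref{q:BP} has a positive answer for the graphs of maximum degree at most $\Delta$ with at most $N(\Delta)$ vertices. Then it has a positive answer, and Conjecture~\ref{conj:Gallai} holds, for all graphs of maximum degree at most $\Delta$.
\end{theorem}

In particular, there is an algorithm which, given $\Delta$, answers Question~\ref{q:BP} for maximum degree at most $\Delta$. Our $N(\Delta)$ is far too large for the computation to be carried out, so Theorem~\ref{th:main} does not by itself settle a new value of $\Delta$. At the other end of the range of maximum degrees, a short separate argument gives an unconditional result.

\begin{theorem}\label{th:universal}
Every graph on $n$ vertices with maximum degree $n-1$ has a path decomposition with at most $\lceil n/2\rceil$ paths.
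\end{theorem}

To prove Theorem~\ref{th:main}, we shorten a large graph of small treewidth between two cuts that behave alike. This is a standard replacement argument, see~\cite{BvA}. The main work is for large treewidth. There we find a few long paths whose removal cuts off one piece of the graph for each of their ends, and we absorb the ends into these pieces at no cost. This extends the reducing subgraphs of~\cite{BSCL}, and the use in~\cite{BBB} of a subdivision of $K_4$ decomposed into two paths.

\section{Definitions and notation}

Graphs are finite and, except in Section~\ref{sec:universal}, simple. A graph on $n$ vertices is \emph{good} if it decomposes into at most $n/2$ paths. A set $X$ of vertices is \emph{connected} if $G[X]$ is, and $\partial X$ is the set of edges with exactly one end in $X$. We say that these edges \emph{leave} $X$. We write $N[X]$ for $X$ together with its neighbours. A \emph{separation} is a pair $(B,C)$ with $B\cup C=V(G)$ and no edge between $B\setminus C$ and $C\setminus B$. Its \emph{order} is $|B\cap C|$. The \emph{branch sets} of a $K_t$ minor are $t$ disjoint, connected, pairwise adjacent sets.

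We use only the following two properties of a \emph{flat $r\times r$ wall} $W$ in a graph $G$; see~\cite{Chuzhoy} for the definition.
\begin{enumerate}[(W1)]
\item $V(W)$ has a partition into sets $X_p$, one for each point $p$ of the $r\times r$ grid. Each is connected in $W$, and the sets of adjacent points are adjacent in $W$. The outer cycle of $W$ lies in the sets of the boundary points, and its four corners lie in the sets of the four corner points.
\item Some subgraph $Y\supseteq W$ has no two disjoint paths joining the two pairs of opposite corners, and contains every edge of $G$ incident with a vertex of $Y$ that is not on the outer cycle of $W$.
\end{enumerate}

We need four known results. The first combines the grid theorem with the flat wall theorem for bounded degree. The third is the usual bound on the number of important cuts.

\begin{theorem}\label{th:wall}\emph{\cite{RS5,Chuzhoy}}
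There is a computable function $w$ such that every graph of maximum degree at most $\Delta$ and treewidth at least $w(\Delta,t,r)$ has a $K_t$ minor or a flat $r\times r$ wall.
\end{theorem}

\begin{theorem}\label{th:link}\emph{\cite[(5.3)]{RS13}}
Let $S$ be a set of vertices of even size in a graph, and fix a clique minor with at least $3|S|$ branch sets. Suppose that no separation $(B,C)$ of order less than $|S|$ has $S\subseteq B$ and a branch set disjoint from $B$. Then for every partition of $S$ into pairs, there are disjoint paths joining the pairs.
\end{theorem}

\begin{theorem}\label{th:cuts}\emph{\cite[Section 8.2]{Cygan}}
Let $v$ and $\tau$ be distinct vertices of a graph. Among the connected sets $X$ with $v\in X$, $\tau\notin X$ and $|\partial X|\leq k$, at most $4^k$ are maximal under inclusion.
\end{theorem}

\begin{theorem}\label{th:JM}\emph{\cite{JM}}
Given any $k$ edges of $K_{2k+1}$, there is a decomposition of $K_{2k+1}$ into $k$ Hamilton cycles, each containing one of them.
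\end{theorem}

The next proposition makes odd semi-cliques harmless in an induction. For $k\leq 2$ it appears in~\cite{BSCL}.

\begin{proposition}\label{prop:absorb}
Let $K$ be an odd semi-clique on $2k+1$ vertices, and let $L$ be a path that shares at least one vertex but no edge with $K$. Then $K\cup L$ decomposes into $k+1$ paths. In particular, taking $L$ to be a single vertex, so does $K$.
\end{proposition}

\begin{proof}
Let $M$ be the set of non-adjacent pairs of $K$, and let $v_0,\dots,v_m$ be the vertices of $K$ on $L$, in order. If $m<k$, continue the sequence along edges of $K$ to distinct vertices $v_0,\dots,v_k$. This is possible since $K$ has minimum degree at least $k+1$. Put $e_i=v_{i-1}v_i$, and choose $s$ with $1\leq s\leq k$ and $|M\cup\{e_1,\dots,e_s\}|=k$. Apply Theorem~\ref{th:JM} to these $k$ pairs and delete them from the cycles. This decomposes $K-\{e_1,\dots,e_s\}$ into $k$ Hamilton paths. For $i\leq s$, let $H_i$ be the one that lost $e_i$, so its ends are $v_{i-1}$ and $v_i$.

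We modify $L$ as follows. Remove its part before $v_0$, and call this part $D_0^+$. For each $i\leq\min(s,m)$ with $e_i\in E(K)$, the subpath of $L$ from $v_{i-1}$ to $v_i$ has an inner vertex. Replace this subpath with $e_i$, and split it at an inner vertex into $D_i^-$, containing $v_{i-1}$, and $D_i^+$, containing $v_i$. If $s>m$, replace the part of $L$ after $v_m$ with $v_m\cdots v_s$, and call the removed part $D_{m+1}^-$. We obtain a path $L'$ starting at $v_0$. Pieces that have not been defined are empty; in particular $D_{s+1}^-$ is empty.

Only the pieces $D_i^\pm$ remain to be covered. Extend $L'$ with $D_1^-$. For $1\leq i\leq s$, extend $H_i$ with $D_{i-1}^+$ at $v_{i-1}$ and with $D_{i+1}^-$ at $v_i$. Finally, extend $H_s$ with $D_s^+$ at $v_s$. No path receives both $D_i^-$ and $D_i^+$, so we obtain $k+1$ paths.
\end{proof}

\section{Main Result}

Fix $\Delta\geq 3$, and let $G$ be a connected graph on $n$ vertices with maximum degree at most $\Delta$. We first show that two configurations are reducible. The first one needs some notation.

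For each non-empty proper subset $X$ of $V(G)$, fix a numbering $e_1,\dots,e_c$ of $\partial X$, the same for $X$ and its complement $\overline X$. Form $G_X$ from $G[X]$ by attaching a new leaf, numbered $i$, to the end of each $e_i$ in $X$. Let $\D$ be a path decomposition of $G_X$. Its \emph{cost} is $2|\D|-c-|X|$, which is the number of path ends in $X$ minus $|X|$. Its \emph{pattern} records, for all $i$ and $j$, whether the paths containing leaves $i$ and $j$ are equal, distinct but intersecting, or disjoint. The \emph{type} of $X$ records:
\begin{itemize}
\item the number $c$;
\item which of the edges $e_i$ have the same end in $X$, and which meet the same component of $G[X]$;
\item which pairs (pattern, cost) with $-4c<\text{cost}<4c$ occur for decompositions of $G_X$.
\end{itemize}

\begin{lemma}\label{lem:reducible}
Suppose that $G$ is not good, but that every connected graph with fewer vertices and maximum degree at most $\Delta$ is good or an odd semi-clique. Then $G$ contains neither of the following configurations.
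\begin{enumerate}
\item[$C_1$:] Sets $X\subsetneq X'\subsetneq V(G)$ of the same type, with $|X|>\Delta+1$.
\item[$C_2$:] Edge-disjoint paths $P_1,\dots,P_q$, where $q\geq1$, with distinct ends $u_1,\dots,u_{2q}$, and pairwise disjoint sets of vertices $A_1,Z_1,\dots,A_{2q},Z_{2q}$, such that for every $i$:
\begin{enumerate}[\normalfont(i)]
\item $u_i\in A_i$, $|A_i|\leq n-4$ and $|Z_i|\leq1$;
\item the path ending at $u_i$ meets $A_i\cup Z_i$ only in $u_i$;
\item every edge of $\partial A_i$ lies on one of the paths or has an end in $Z_i$;
\item a vertex of $Z_i$ has a neighbour in $A_i$ and a neighbour outside $A_i$.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
We treat the configurations in turn.

\begin{claim}\label{cl:C1}
The configuration $C_1$ does not occur.
\end{claim}

\begin{proofclaim}
Let $X$ be any non-empty proper set, with $|\partial X|=c$, and let $\D$ be a path decomposition of $G_X$. The graph $G[\overline X]$ has at most $c$ components. By the hypothesis and Proposition~\ref{prop:absorb}, it decomposes into at most $(|\overline X|+c)/2$ paths. Delete the leaves from the paths of $\D$, and use each edge of $\partial X$ as a path. Since $G$ is not good, $n<2|\D|+2c+|\overline X|+c$. Hence
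\begin{equation}\label{eq:cost}
\text{every path decomposition of $G_X$ has cost greater than $-4c$.}
\end{equation}

Decompositions of $G_X$ and $G_{\overline X}$ can be glued along $\partial X$, which links their paths into chains. The result is a path decomposition of $G$ exactly when no chain is closed and no chain contains two intersecting paths from the same side. This depends only on the two patterns, and we then call the pair \emph{compatible}. Every path decomposition of $G$ arises in this way. So $G$ is good if and only if some compatible pair has total cost at most $0$.

Now let $X$ and $X'$ be as in $C_1$. Form $G'$ from $G[X]$ and $G[\overline{X'}]$ by joining, for each $i$, the inner end of the $i$th edge of $\partial X$ to the outer end of the $i$th edge of $\partial X'$. As the types agree, $G'$ is simple and connected. It has maximum degree at most $\Delta$ and more than $\Delta+1$ vertices. An odd semi-clique has a vertex adjacent to all others, so $G'$ is not one. Since $G'$ is smaller than $G$, it is good.

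Thus $G_X$ and $G_{\overline{X'}}$ have compatible decompositions $\D$ and $\D'$ of total cost at most $0$. By~\eqref{eq:cost}, applied to $X$ and to $\overline{X'}$, the cost of $\D$ lies strictly between $-4c$ and $4c$. Hence $G_{X'}$ has a decomposition with the same pattern and cost. Gluing it to $\D'$ shows that $G$ is good, a contradiction.
\end{proofclaim}

\begin{claim}\label{cl:C2}
The configuration $C_2$ does not occur.
\end{claim}

\begin{proofclaim}
Suppose that it does, and let $H$ be $G$ without the edges of $P_1,\dots,P_q$. Call an index $i$ \emph{special} if $Z_i=\{z_i\}$ and $|A_i|$ is even. Let $\sigma$ be the number of special indices. We define auxiliary graphs $J_0,\dots,J_{2q}$.
\begin{itemize}
\item If $i\geq1$ is not special, then $J_i$ is $H[A_i\cup Z_i]$ with a new leaf at $u_i$. Here $2\lfloor|V(J_i)|/2\rfloor\leq|A_i|+1$.
\item If $i$ is special, then $J_i$ is $H[A_i\cup Z_i]$ with a new vertex $r_i$, adjacent to $u_i$, to $z_i$ and to a new leaf. Here $2\lfloor|V(J_i)|/2\rfloor=|A_i|+2$.
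\item $J_0$ is $H-\bigcup_iA_i$ with a new leaf at $z_i$ for each special $i$. It has $n-\sum_i|A_i|+\sigma$ vertices.
\end{itemize}
By (iii), each edge of $H$ lies in exactly one of these graphs. By (i), they all have fewer than $n$ vertices. They have maximum degree at most $\Delta$, by (iv) and because $u_i$ has lost an edge. So each of their components $K$ is good or an odd semi-clique, and
\[
\sum_K\lfloor |V(K)|/2\rfloor\leq n/2+q+\sigma .
\]
An odd semi-clique has no leaf, so such a component contains no new vertex. Set these components aside, and decompose every other component $K$ into at most $\lfloor|V(K)|/2\rfloor$ paths.

For each special $i$, delete the new leaf at $r_i$, and split $r_i$ into a leaf at $u_i$ and a leaf at $z_i$. There were at least two path ends at the new vertices of $J_i$, and now there are exactly two, so the number of paths does not increase. The two leaves lie on different paths, since a path through both $u_ir_i$ and $r_iz_i$ has been split at $r_i$.

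For each of $P_1,\dots,P_q$, with ends $u_i$ and $u_j$ say, delete the new leaves at $u_i$ and $u_j$, and use this path to join the two paths that contained them. By (ii), the result is a path. For each special $i$, delete the new leaves at $z_i$ in $J_i$ and $J_0$, and join at $z_i$ the two paths that contained them. This also gives paths, since the sets $A_i$ are disjoint from each other and from $J_0$. These operations save $q+\sigma$ paths.

All edges of $G$ are now covered, except those of the semi-cliques set aside. As $G$ is connected, we can take these in an order in which each meets the part already covered. By Proposition~\ref{prop:absorb}, each such $K$ costs $\lfloor|V(K)|/2\rfloor$ further paths. We have used at most $n/2$ paths, a contradiction.
\end{proofclaim}

Claims~\ref{cl:C1} and~\ref{cl:C2} prove the lemma.
\end{proof}

We next show that large graphs cannot avoid both configurations.

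\begin{lemma}\label{lem:structure}
There is a computable function $N$ such that if $n>N(\Delta)$, then $G$ contains $C_1$ or $C_2$.
\end{lemma}

\begin{proof}
A \emph{cell} is a set $R\subseteq V(G)$ with a \emph{centre} $v\in R$ and a non-empty set of \emph{ports} in $R\setminus\{v\}$, such that:
\begin{enumerate}[(a)]
\item every port has a neighbour outside $R$;
\item for every $z\in R\setminus\{v\}$, there is a path from $v$ to a port in $G[R]-z$;
\item if a connected set $A\subseteq R$ contains $v$ and at most $\Delta$ ports, and at most $2\Delta$ edges of $G[R]$ leave it, then $N[A]\subseteq R$.
\end{enumerate}
By (a), a set $A$ as in (c) contains no port. The following claim uses the idea of a multiroute flow~\cite{Kishimoto}.

\begin{claim}\label{cl:legs}
In every cell there are, for some odd $\ell\leq\Delta$, edge-disjoint paths from $v$ to $\ell$ distinct ports, called \emph{legs}, and disjoint sets $A,Z\subseteq R$ with $v\in A$ and $|Z|\leq1$, such that:
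\begin{itemize}
\item one leg, the \emph{ray}, avoids $Z$ and has exactly one edge in $\partial A$;
\item the other legs form pairs, the two legs of a pair meeting only in $v$;
\item every edge of $\partial A$ lies on a leg or has an end in $Z$;
\item a vertex of $Z$ has a neighbour in $A$ and a neighbour outside $A$.
\end{itemize}
\end{claim}

\begin{proofclaim}
Add to $G[R]$ a vertex $\tau$ adjacent to the ports. For $v\in A\subseteq R$, let $f(A)$ be the number of edges leaving $A$ in this graph. For $z\in R\setminus A$, let $f(A,z)$ be the number of these edges not incident with $z$. Let $c$ be the least of all the numbers $f(A)$ and $2f(A,z)$, and let $\beta=\lceil c/2\rceil$. Then $c\geq1$ by (b), and $c\leq f(\{v\})\leq\Delta$.

Give each edge capacity $1$, and each vertex of $R\setminus\{v\}$ capacity $\beta$. Consider a set of vertices and edges separating $v$ from $\tau$. If it contains no vertex, it has at least $c$ edges. If it contains exactly one vertex, it has at least $\beta$ edges. So its capacity is always at least $c$, and there is an integral acyclic flow of value $c$ from $v$ to $\tau$. View the flow as a digraph, and add a dummy arc $v\tau$ if $c$ is odd.

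We split this digraph into $\beta$ pairs of internally disjoint paths from $v$ to $\tau$. Replace each $x\in R\setminus\{v\}$ with an out-copy and an in-copy, carrying its outgoing and incoming arcs, and add parallel edges between the copies until both have degree $\beta$. Replace each of $v$ and $\tau$ with two copies of degree $\beta$. We obtain a $\beta$-regular bipartite multigraph. By K\H{o}nig's theorem it decomposes into $\beta$ perfect matchings, and since the flow is acyclic, each matching gives one pair.

Choose $A$ attaining the minimum $c$. Passing to the component of $v$, we may assume that $A$ is connected. It contains at most $c$ ports, and at most $c+\Delta$ edges of $G[R]$ leave it. By (c), the edges counted by $f(A)$ are exactly those of $\partial A$.

If $c$ is odd, then $f(A)=c$, and each of the $c$ genuine paths has exactly one edge in $\partial A$. Delete $\tau$ from them to obtain the legs. Let the ray be the partner of the dummy arc, and let $Z=\emptyset$.

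If $c$ is even, take one pair $L,L'$. When $f(A)=c$, each path has exactly one edge in $\partial A$, and we let $z$ be the outer end of the one on $L'$. Otherwise $f(A,z)=\beta$ for some $z$. Each of the $\beta$ pairs contains a path avoiding $z$, so each pair uses exactly one of the edges counted by $f(A,z)$. We may then assume that $L$ avoids $z$ and uses this edge, so $L'$ can leave $A$ only by an edge to $z$.

In both cases $L$ avoids $z$ and has exactly one edge in $\partial A$, while $L'$ goes from $A$ to $z$ and never returns to $A$. So $z$ has a neighbour in $A$. It also has a neighbour in $G$ outside $A$, either on $L'$ or because it is a port. Discard $L'$, delete $\tau$ from the other $c-1$ paths to obtain the legs, let $L$ give the ray, and put $Z=\{z\}$.
\end{proofclaim}

We fix such legs in every cell that we consider. We call $\ell$ the \emph{order} of the cell, and the union of two paired legs a \emph{pass}. A \emph{threading} of $\ell+1$ disjoint cells of order $\ell$ is a family of $(\ell+1)/2$ edge-disjoint paths with the following property. For each cell, one path ends at its centre and meets the cell exactly in the ray, and each other path meets the cell exactly in one of its passes.

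Given a threading, shorten each path at each end by deleting the edges of the ray inside $A$. By Claim~\ref{cl:legs}, this gives $C_2$, provided that each cell misses at least four vertices of $G$. This will be automatic, as we always start with at least five disjoint cells.

For each odd $\ell$, fix a decomposition of $K_{\ell+1}$ into Hamilton paths, such as Walecki's. Each vertex is an end of exactly one of them. Identify the $\ell+1$ cells with the vertices of $K_{\ell+1}$. An \emph{assignment} matches the legs of each cell with the edges at that vertex, so that the ray corresponds to the edge of the Hamilton path ending there, and each pass to two edges of one Hamilton path. To build a threading, we join the two ports assigned to each edge of $K_{\ell+1}$.

\begin{claim}\label{cl:clique}
There is a computable $t=t(\Delta)$ such that if $G$ has a $K_t$ minor, then it contains $C_2$.
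\end{claim}

\begin{proofclaim}
Put
\[
m=\Delta(\Delta+1),\quad k=2(\Delta^2+2\Delta),\quad h=mk4^k,\quad k'=(\Delta+1)h,\quad t=mk'4^{k'}.
\]
Take the branch sets inside one block of $G$, and choose a \emph{representative} in each. Let $d(X)$ be $|\partial X|$ plus the number of representatives in $X$. Let $U_j(v)$ be the union of all connected sets $X$ with $v\in X$ and $d(X)\leq j$. Theorem~\ref{th:cuts}, applied with a new vertex $\tau$ adjacent to the representatives, gives $d(U_j(v))\leq j4^j$. So we can greedily choose $m$ representatives $v_1,\dots,v_m$, no two of which lie in a connected set $X$ with $d(X)\leq k'$.

Let $U=\bigcup_iU_k(v_i)$, so $d(U)\leq h$. The separation $(N[U],\overline U)$ has order at most $h$, and at most $2h$ branch sets meet $N[U]$. Among the separations $(B,C)$ with $N[U]\subseteq B$ and some branch set $M$ disjoint from $B$, take one of least order. Let $T=B\cap C$. Then $|T|\leq h$, and by minimality every vertex of $T$ has a neighbour outside $B$. Every branch set that meets $B$ also meets $T$, since it is adjacent to $M$.

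Let $R_i$ be the vertex set of the component of $G[B]$ containing $v_i$. Then $d(R_i)\leq\Delta h+h=k'$, so the sets $R_i$ are disjoint. We check that $R_i$ is a cell with centre $v_i$ and ports $R_i\cap T$. We have seen (a). Let $A$ be as in (c), so $|\partial A|\leq2\Delta+\Delta^2$. Each branch set meeting $A$ is adjacent to $M$, and so contains the inner end of an edge of $\partial A$. Thus $d(A)\leq k$. It follows that $A\subseteq U$ and $N[A]\subseteq R_i$, which is (c). The case $A=\{v_i\}$ shows that $v_i$ is not a port. Finally, there are ports and (b) holds, because $v_i$ and $M$ lie in one block.

Some $\ell+1$ of these cells have the same order $\ell$. Choose an assignment for them, and let $S\subseteq T$ be the set of ports at which their legs end. The graph $G'=G[C]-(T\setminus S)$ contains the branch sets disjoint from $B$, of which there are at least $t-h\geq3|S|$. Suppose that a separation $(B',C')$ of $G'$ of order less than $|S|$ has $S\subseteq B'$ and one of these branch sets disjoint from $B'$. Then $(B\cup B',\,C'\cup(T\setminus S))$ contradicts the choice of $(B,C)$.

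By Theorem~\ref{th:link}, $G'$ has disjoint paths joining the two ports of each edge of $K_{\ell+1}$. They meet $B$ only in their ends. Together with the legs they form a threading.
\end{proofclaim}

In a flat wall the joining paths cannot all be disjoint. We let them cross inside spare cells, taking care that no path of the threading crosses itself.

\begin{claim}\label{cl:flat}
There is a computable $r=r(\Delta)$ such that if $G$ has a flat $r\times r$ wall, then it contains $C_2$.
\end{claim}

\begin{proofclaim}
\emph{The choice of $r$.} For each odd $\ell$ with $5\leq\ell\leq\Delta$, and each choice of a cyclic order of the edges at every vertex of $K_{\ell+1}$, fix a drawing of $K_{\ell+1}$ in the plane with these cyclic orders. We require that the edges are simple arcs, that there are finitely many crossings, each on exactly two edges, and that no two edges of the same Hamilton path cross. To obtain it, draw the vertices as small discs with marked points. The edges of one Hamilton path can be drawn disjointly, one after another, because a forest of discs and arcs does not separate the plane. Then put the different Hamilton paths in general position. For $\ell\in\{1,3\}$, fix a drawing without crossings. Let $\chi$ bound the number of crossings in all these drawings.

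Inside the open unit square, fix $m=\Delta(\Delta+1+\chi)$ disjoint closed axis-parallel squares, each with $3\Delta+1$ \emph{marks} in the interior of its top side. All coordinates are rational. A \emph{request} consists of an odd $\ell\leq\Delta$, a choice of $\ell+1+\chi$ squares, and a choice of $\ell$ marks on each of them, of which one is designated for the ray and the rest are paired.

For each request we draw a system of arcs. Call $\ell+1$ of the chosen squares \emph{main} and the others \emph{spare}. If $\ell\geq5$, take any assignment for the main squares, and the drawing with the resulting cyclic orders. If $\ell\leq3$, take the drawing without crossings, and an assignment that respects its cyclic orders. This exists because each square has at most one pass. Allot to each crossing its own spare square and four of the chosen marks on it.

Surround each vertex and each crossing of the drawing with a small disc. There is a homeomorphism from the plane to the open unit square that takes these discs to their squares, and takes the points where edges leave them to the corresponding marks. The parts of the edges outside the discs become disjoint arcs between marks, which otherwise avoid the squares in use. We may take these arcs to consist of axis-parallel segments with rational ends, leaving the marks vertically.

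There are finitely many requests, so all these objects can be found by a finite search. Choose $r$ so that the marks, the corners and centres of the squares, and the bends of all arcs are points of the grid of mesh $1/(r-1)$, and so that each square has at least $4\Delta+1$ rows. The arcs of each request are then disjoint paths in the $r\times r$ grid.

\medskip
\emph{Edges are short.} Let $W$ be a flat $r\times r$ wall, with sets $X_p$ as in (W1). Let $Q$ be a path of $G$ from $X_p$ to $X_{p'}$ with no inner vertex in $W$, where $p$ is not a boundary point. Then $Q$ lies in the subgraph $Y$ of (W2). We show that $p$ and $p'$ differ by at most $1$ in each coordinate.

If not, we may assume by symmetry that $p'$ is at least two columns to the right of $p$, and is not in the bottom row. Join the top left corner to the bottom right one along the top row, the column immediately to the right of $p$, and the bottom row. On the left of this route, join the bottom left corner to the first vertex of $Q$. On its right, join the last vertex of $Q$ to the top right corner. With $Q$, we get two disjoint paths that contradict (W2).

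Now add each component of $G-V(W)$ that is adjacent to the set of a non-boundary point to one such set. The sets remain disjoint and connected, and
\begin{equation}\label{eq:short}
\text{if $p$ is not a boundary point, then }\ N[X_p]\subseteq\bigcup_{\|p'-p\|_\infty\leq1}X_{p'}.
\end{equation}

\emph{The cells.} For each of the $m$ squares, let $R$ be the union of the sets $X_p$ over its grid points. For each mark $p$, choose as a port a vertex of $X_p$ with a neighbour in the set directly above. Some path of $G[R]$ joins two ports and passes through the central set. Let $v$ be a vertex of this path in that set. Then (a) and (b) hold.

Let $A$ be as in (c). The rows of $R$ are disjoint connected sets, so at most $2\Delta$ of them meet both $A$ and $R\setminus A$. The same holds for the columns. As $A$ contains at most $\Delta$ ports, one of the $3\Delta+1$ marked columns avoids $A$. Hence no row is contained in $A$, and at most $2\Delta$ rows meet $A$. In particular some row avoids $A$, and so at most $2\Delta$ columns meet $A$. By~\eqref{eq:short}, the rows meeting $A$ are consecutive, and so are the columns. They include the central ones, so $A$ avoids the four sides of the square. Now~\eqref{eq:short} gives $N[A]\subseteq R$. Thus $R$ is a cell.

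\medskip
\emph{The threading.} Some $\ell+1+\chi$ of these cells have the same order $\ell$, and their legs define a request. Each arc of this request gives a path of $G$ between the two corresponding ports, through the sets $X_p$ of its inner points. These paths are disjoint, and meet the cells in use only in their ends.

In each main cell, continue them along the legs. In the spare cell of a crossing, each of the two crossing edges has two ports, and the union of the legs to these ports contains a path joining them. The two paths so obtained are edge-disjoint. No Hamilton path crosses itself, so each visits any cell in use at most once. Hence the Hamilton paths give edge-disjoint paths of $G$, which form a threading of the main cells.
\end{proofclaim}

Suppose that $G$ does not contain $C_2$. By Claims~\ref{cl:clique} and~\ref{cl:flat} and Theorem~\ref{th:wall}, it has a tree decomposition whose bags have at most $w=w(\Delta,t(\Delta),r(\Delta))$ vertices. We may assume that the tree is rooted and that each node has at most two children. Let $\lambda$ be a computable bound on the number of types with $c\leq w\Delta$. Put $b=2w+\Delta$ and $N(\Delta)=2^{\lambda+1}b$.

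For a node $x$, let $V_x$ be the set of vertices that occur only in bags at or below $x$. Every edge leaving $V_x$ has an end in the bag at $x$, so $|\partial V_x|\leq w\Delta$. Every vertex of $V_x$ lies in that bag or in $V_y$ for a child $y$ of $x$. Walk down from the root, always choosing a child $y$ with $V_y$ largest. The sets met are nested. The quantity $|V_x|+w$ starts at $n+w$, ends at most $2w$, and keeps at least half of its value at each step.

If $n>N(\Delta)$, it therefore takes a value in each interval $(2^jb,2^{j+1}b]$ with $0\leq j\leq\lambda$. This gives $\lambda+1$ distinct nested proper subsets of $V(G)$, each with more than $\Delta+1$ vertices. Two of them have the same type, and they form $C_1$.
\end{proof}

It remains to combine the two lemmas.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $N$ be given by Lemma~\ref{lem:structure}. Suppose that some connected graph of maximum degree at most $\Delta$ is neither good nor an odd semi-clique, and take one with the fewest vertices. By Lemma~\ref{lem:reducible}, it contains neither $C_1$ nor $C_2$. By Lemma~\ref{lem:structure}, it has at most $N(\Delta)$ vertices, contrary to the hypothesis. So Question~\ref{q:BP} has a positive answer for maximum degree at most $\Delta$. Odd semi-cliques satisfy Conjecture~\ref{conj:Gallai} by Proposition~\ref{prop:absorb}, which completes the proof.
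\end{proof}

\section{Graphs of maximum degree $n-1$}\label{sec:universal}

In this section we allow parallel edges, and write $\mu(x,y)$ for the number of edges between $x$ and $y$. A decomposition $\D$ may contain one-vertex paths, each of which has two ends at its vertex. We write $\D(x)$ for the number of path ends at $x$. Exactly $(\deg(x)+\D(x))/2$ paths contain $x$. The following lemma is the construction of Lov\'asz~\cite{Lovasz}, in a multigraph version of the form given by Fan~\cite{Fan}.

\begin{lemma}\label{lem:add}
Let $\D$ be a path decomposition of a loopless multigraph $H$, let $c$ be a vertex, and let $S\subseteq V(H)\setminus\{c\}$ satisfy
\[
\sum_{x\in S}\bigl(\D(x)-\mu(c,x)\bigr)>\sum_{y\notin S\cup\{c\}}\max\bigl(0,\mu(c,y)-\D(y)\bigr).
\]
Then for some $x\in S$, the multigraph obtained by adding a new edge $cx$ has a path decomposition with one end fewer at $x$, one more at $c$, and the same number at every other vertex.
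\end{lemma}

\begin{proof}
For each end $y\neq c$ of a path containing $c$, follow the path from $y$, and draw an arc from $y$ to the last vertex $y'$ before $c$. Distinct arcs correspond to distinct edges $y'c$. Let $R$ be the set of vertices reachable from $S$ along arcs, including $S$. At most $\sum_{y\in R}\mu(c,y)$ arcs start in $R$, and by hypothesis this is less than $\sum_{y\in R}\D(y)$. So there is a directed path $y_0\cdots y_m$ from some $x=y_0\in S$ to an end of a path $P\in\D$ that avoids $c$.

For $i=0,\dots,m-1$ in turn, take the path that gave the arc $y_iy_{i+1}$, and replace its edge $y_{i+1}c$ with $y_ic$. The latter is the new edge if $i=0$, and the edge just released otherwise. This reverses one side of the path at $c$ and leaves the other side unchanged. Finally, extend $P$ with the remaining edge $y_mc$.
\end{proof}

Suppose that every path of $\D$ contains a vertex $a$. To \emph{invert} $\D$ at $a$, delete $a$ from each path, and attach each of the at most two remaining pieces to $a$ by its other end. This gives a decomposition, into the same number of paths through $a$, of a multigraph that differs only in the edges at $a$. The value $\D(a)$ is unchanged, and for every $y\neq a$ the values $\D(y)$ and $\mu(a,y)$ are exchanged.

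\begin{proof}[Proof of Theorem~\ref{th:universal}]
Let $a$ be adjacent to all other vertices of $G$. Let $X$ be the set of vertices of odd degree in $G-a$, and write $|X|=2j$. Delete the edges between $a$ and $X$, so that all vertices other than $a$ have odd degree. By Lov\'asz's theorem~\cite{Lovasz}, a graph with all degrees odd has a path decomposition with exactly one end at each vertex. Apply this, temporarily attaching a leaf to $a$ if its degree is even. We obtain a decomposition $\D$ with $\D(a)=\varepsilon\in\{1,2\}$ and $\D(y)=1$ for all $y\neq a$. It has $k=(n-1+\varepsilon)/2=\lceil n/2\rceil$ paths, and none of the steps below changes this number.

Let $S$ be the set of vertices whose edge to $a$ is still missing. Lemma~\ref{lem:add} applies with $c=a$ as long as $|S|>|X\setminus S|$, so we can restore edges until $|S|=j$. Now $\deg(a)+\D(a)=(n-1-j)+(\varepsilon+j)=2k$, so every path contains $a$. Invert at $a$. Then $\D(a)=\varepsilon+|S|$, each $s\in S$ has $\D(s)=0$ and $\mu(a,s)=1$, and every other vertex $y\neq a$ has $\D(y)=1$.

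Take $c\in S$, and apply Lemma~\ref{lem:add} to $c$ and the set $\{a\}$. The left side of its inequality is $\varepsilon+|S|-1$, and the right side is at most $|S|-1$. So we can add a second edge $ac$ and move one end from $a$ to $c$. Remove $c$ from $S$, and repeat until $S$ is empty.

Each step preserves $\deg(a)+\D(a)=2k$, so every path still contains $a$. Moreover $\D(y)=1$ for all $y\neq a$. Inverting once more joins $a$ to every other vertex by exactly one edge. This gives a decomposition of $G$ into $k$ paths, from which we discard any one-vertex paths.
\end{proof}

\end{document}
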